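\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\title[Universality of the Linear Dynamics]{Universality of the Linear Dynamics of Wave Functions in Causal Fermion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Remark}[Def]{Remark}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sl}{\mathopen{\prec}}
\newcommand{\Sr}{\mathclose{\succ}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\A}{\mathscr{A}}
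\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
It is shown that the Dirac equation arises exactly as the dynamical wave equation of a causal fermion system. Given a globally hyperbolic spacetime, an external potential and a Dirac sea, we construct a critical measure of the causal action whose wave equation is the Dirac equation, up to null modes and a second copy carrying the opposite current. On the first copy, the commutator inner product is the Dirac scalar product. This follows from a universality theorem which realizes every locally finite Hermitian equation in the same way. Hence the weak Euler-Lagrange equations are compatible with relativistic quantum mechanics, but do not single it out. A sum rule restricts the possible signs of the inner product and of the wave operator. The measures constructed are not minimizers.
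\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In a {\em causal fermion system}, spacetime~$M$ is the support of a measure~$\rho$ on a set of finite rank operators on a Hilbert space~$\H$. The physical equations are the Euler-Lagrange (EL) equations of the {\em causal action} (see Section~\ref{secprelim} or the textbooks~\cite{cfs, intro}). Each vector of~$\H$ is represented by a {\em physical wave function} in spacetime, which by the EL equations satisfies
\beq \label{dwe}
(Q \psi)(x) := \int_M Q(x,y)\, \psi(y)\: d\rho(y) = \rr\, \psi(x) \:.
\eeq
Here~$Q(x,y)$ is the derivative of the Lagrangian and~$\rr$ is a Lagrange multiplier. Unitary invariance gives a conserved surface layer integral, the {\em commutator inner product}~\cite{noether, FKO}
\beq \label{cip}
\la \psi | \psi' \ra^\Omega_\rho = -2i \bigg( \int_\Omega d\rho(x) \int_{M \setminus \Omega} \!\!\! d\rho(y) - \int_{M \setminus \Omega} \!\!\! d\rho(x) \int_\Omega d\rho(y) \bigg) \Sl \psi(x) | Q(x,y)\, \psi'(y) \Sr \:.
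\eeq

Finster, Kamran and Oppio~\cite{FKO} proposed that a modification of~\eqref{dwe}, the {\em dynamical wave equation}, takes over the role of the Dirac equation, and that~\eqref{cip} becomes the scalar product of quantum mechanics. They constructed an extended Hilbert space, meant to contain the states of positive energy, as well as causal Green's operators. Their results are conditional. They assume a solution of the EL equations for which~\eqref{cip} reproduces the scalar product on a subspace~$\H^{\rm f} \subset \H$, together with compatibility and hyperbolicity conditions. In their Minkowski example, the kernel is adjusted on the upper mass shell so as to obtain the Dirac dynamics. Finster and Fischer~\cite{FF} gave a canonical construction of the extended Hilbert space, again starting from a solution with suitable properties. The existence theory covers finite-dimensional Hilbert spaces~\cite{continuum} and related variational principles~\cite{langer, FFL}, but it does not identify the wave dynamics. We know of no exact solution in the literature which has a Dirac dynamics.

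This leaves two basic questions. Is there a solution of the EL equations for which~\eqref{dwe} is the Dirac equation and~\eqref{cip} is the Dirac scalar product? And do the EL equations force the dynamics to be of this kind? We answer both questions for {\em critical measures}, i.e.\ for solutions of the weak EL equations, which is the generality in which the theory of~\cite{FKO} is formulated. The first answer is yes, and the second is no.

More precisely, Theorem~\ref{thmdirac} starts from any globally hyperbolic spin manifold, any smooth symmetric potential and any Dirac sea. It gives a critical measure with the following properties. The kernel~$Q$ has finite range and needs no modification. Modulo null modes, the solutions of~\eqref{dwe} are pairs~$(u,w)$ of Dirac solutions, and~\eqref{cip} equals~$\la u|u' \ra - \la w|w' \ra$. The pairs~$(u,0)$ form the extended Hilbert space, and those with~$u$ in the sea are physical wave functions. There are causal Green's operators, and the causal structure of~$M$ is that of the Lorentzian manifold at any prescribed resolution. No limit or expansion is involved.

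This result is a case of Theorem~\ref{thmmain} and Corollary~\ref{coruniv}, by which {\em every} locally finite Hermitian equation is realized in the same way. Consequently, neither Lorentz invariance nor hyperbolicity follows from the weak EL equations, and they impose no condition on the metric and the potential which govern the wave functions. The derivations of field equations in~\cite{cfs, curved, einstein} are not contradicted, because they make additional assumptions on the measure. Our results show that some such assumption is necessary. Finally, a sum rule (Proposition~\ref{prpsum}) explains the appearance of negative directions. It also shows that~$Q-\rr$ cannot be negative semi-definite in an interacting spacetime, which bears on the approach in~\cite{FF}.

The construction combines three ideas. The propagating wave functions take values in neutral spinors, so that their long-range correlations do not enter the action. Each site of the given equation is replaced by finitely many spacetime points with a large local symmetry group, which reduces the EL equations to scalar equations of mean field type. Finally, certain phases drop out of these equations but not out of~$Q$, and we use them to prescribe the dynamics. Nilpotent closed chains are familiar from the chiral sectors in~\cite{cfs}. Protecting localized states by local symmetries is known from flat band lattices~\cite{RMS}, and adding a second copy of an equation goes back to Bateman~\cite{bateman}.

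We point out the limitations. Our measures are not minimizers (Remark~\ref{remnonmin}), and we leave open whether a minimizer can have a Dirac dynamics. Our spacetimes are discrete. They encode the Dirac sea faithfully and locally, but their fermionic projector is not pointwise close to the usual regularized one.

Section~\ref{secprelim} fixes the setting. In Section~\ref{secmain} the universality theorem is proved, and in Section~\ref{secdirac} it is applied to the Dirac equation. Section~\ref{secsum} is devoted to the sum rule.

\section{Preliminaries} \label{secprelim}
\subsection{Causal Fermion Systems and Wave Functions}
Let~$\H$ be a separable Hilbert space and~$n \geq 1$ the spin dimension. By~$\F$ we denote the selfadjoint operators of finite rank with at most~$n$ positive and at most~$n$ negative eigenvalues. A causal fermion system is given by a Borel measure~$\rho$ on~$\F$, and~$M := \supp \rho$. If~$\lambda_1, \ldots, \lambda_{2n}$ are the non-trivial eigenvalues of~$xy$, the Lagrangian including the multiplier~$\kappa$ of the boundedness constraint is
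\[ \L(x,y) = \frac{1}{4n} \sum_{j,k} \big( |\lambda_j| - |\lambda_k| \big)^2 + \kappa \Big( \sum_j |\lambda_j| \Big)^2 = \sum_j |\lambda_j|^2 - \gamma \Big( \sum_j |\lambda_j| \Big)^2 , \]
where~$\gamma := \frac{1}{2n} - \kappa$. Throughout, $n$ is arbitrary and
\[ 0 \leq \kappa < \frac{1}{2n} \:. \]
Two points are {\em spacelike} separated if all the~$|\lambda_j|$ agree. They are {\em timelike} separated if this fails and all the~$\lambda_j$ are real.

Let~$\xi_{s,k}$ with~$s=\pm$ and~$k=1,\ldots,n$ be the standard basis of~$\C^{2n}$, and set~$J \xi_{s,k} = s\, \xi_{s,k}$. A dagger denotes the Hilbert space adjoint. Every operator in~$\F$ has the form~$\Phi^\dagger J \Phi$ with a bounded~$\Phi : \H \rightarrow \C^{2n}$. It is {\em regular} (of rank~$2n$) if~$\Phi$ is onto. For regular~$x \in M$ we fix a representation~$x = \Psi_x^\dagger J \Psi_x$. Then~$\Psi_x$ identifies the spin space~$x(\H)$ with~$\C^{2n}$, and the spin inner product becomes~$\Sl \chi | \chi' \Sr = -\chi^\dagger J \chi'$. A wave function is a mapping~$\psi : M \rightarrow \C^{2n}$. The physical wave function of~$u \in \H$ is~$\psi^u(x) = \Psi_x u$.

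Set~$G(x,y) := \Psi_x \Psi_y^\dagger$, so that~$P(x,y) = G(x,y) J$ is the kernel of the fermionic projector. The~$\lambda_j$ are the eigenvalues of~$JGJG^\dagger$. Hence~$\L(x,y) = \Lambda(G(x,y))$ with a function on the~$2n \times 2n$-matrices satisfying
\beq \label{hom}
\Lambda(G^\dagger) = \Lambda(G) \qquad \text{and} \qquad \Lambda(zG) = |z|^4\, \Lambda(G) \quad \text{for~$z \in \C$} \:.
\eeq
Where~$\Lambda$ is differentiable, we define~$q(G)$ and~$Q(x,y)$ by
\[ \delta \Lambda = 2 \re \tr \big( \delta G^\dagger\, q(G) \big) \:, \qquad Q(x,y) := J\, q\big( G(x,y) \big) \:. \]
Then~$q(G^\dagger) = q(G)^\dagger$, and~$\delta \L = 2 \re \tr (Q\, \delta P^*)$ with the adjoint taken in the spin inner product. Thus~$Q$ is the kernel used in~\cite{FKO, FF}.

\subsection{The Euler-Lagrange Equations}
\begin{Def} \label{defcrit}
A locally finite measure~$\rho$ is {\bf critical} if all~$x \in M$ are regular and have trace one, if~$\Lambda$ is differentiable at~$G(x,y)$ for all~$x,y \in M$, and if there are~$\rr, \s>0$ such that the function
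\[ \ell(\Phi) := \int_M \L(\Phi^\dagger J \Phi, y)\: d\rho(y) - \rr\, \big( \tr (\Phi^\dagger J \Phi) - 1 \big) - \s \]
is bounded on bounded sets, and vanishes together with its Fr\'echet derivative at every~$\Psi_x$.
\end{Def} \noindent
These are the weak EL equations of~\cite[Section~2.4]{FKO}, with all directions admitted for testing. Differentiating in the direction~$\Psi_x$ and using~\eqref{hom} gives~$\rr = 2 \s$.

We call~\eqref{dwe}, for a general wave function, the dynamical wave equation. In the notation of~\cite{FKO}, this means~$Q^{\rm sing}=0$ and~$Q^{\rm dyn} = Q - \rr$. For disjoint finite sets~$U, V \subset M$, we write~$j_{U,V}(\psi, \psi')$ for the right side of~\eqref{cip} with~$\Omega$ and~$M \setminus \Omega$ replaced by~$U$ and~$V$.

\section{Critical Measures with a Prescribed Dynamics} \label{secmain}
\subsection{The Universality Theorem}
Let~$\A$ be the vertex set of a countable, locally finite graph without loops. We call the vertices {\em sites} and write~$a \sim b$ if they are adjacent. Let~$K$ be a Hermitian matrix on~$\A$ with~$K_{ab}=0$ unless~$a \sim b$. The equation~$K \varphi=0$ has the conserved current
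\[ j^K_{ab}(\varphi, \varphi') := -2i \big( \overline{\varphi(a)}\, K_{ab}\, \varphi'(b) - \overline{\varphi(b)}\, K_{ba}\, \varphi'(a) \big) \:. \]
Let~$\G$ be a Hilbert space of solutions on which the point evaluations are continuous, $\varphi(a) = \la e_a | \varphi \ra$ with~$e_a \in \G$.

\begin{Thm} \label{thmmain}
Assume that~$e_a \neq 0$ for all~$a$ and that~$\la e_a | e_b \ra = 0$ for all~$a \sim b$. Then there is a critical causal fermion system with~$\H \supset \G$ whose spacetime is a disjoint union of finite sets~$M_a$, $a \in \A$. Moreover, there are linear mappings~$\iota$ from~$\C^\A$ to the wave functions and~$R$ in the opposite direction, both acting site by site and with~$R \iota = 1$, such that the following holds.
\begin{itemize}[leftmargin=2.3em]
\item[\rm(i)] If~$a \neq b$ are not adjacent, all~$x \in M_a$ and~$y \in M_b$ are spacelike separated, and~$Q(x,y)=0$. If~$a \sim b$, some such pair is timelike separated.
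\item[\rm(ii)] $(Q-\rr)\, \iota = R^* K$, where the adjoint refers to~$\int \Sl .|. \Sr\, d\rho$ and to~$\ell^2(\A)$.
\item[\rm(iii)] If~$\psi$ solves~\eqref{dwe}, then~$K R \psi = 0$, and~$\psi - \iota R \psi$ is a locally finite sum of {\bf null modes}, i.e.\ of finitely supported solutions in the kernel of~$R$.
\item[\rm(iv)] For any solutions~$\psi, \psi'$ of~\eqref{dwe} and any~$a \neq b$,
\[ j_{M_a, M_b}(\psi, \psi') = j^K_{ab}(R\psi, R\psi') \:. \]
\item[\rm(v)] All physical wave functions solve~\eqref{dwe}, and~$\psi^\varphi = \iota \varphi$ for~$\varphi \in \G$.
\end{itemize}
\end{Thm}

The orthogonality assumption can always be met by doubling.
\begin{Corollary} \label{coruniv}
Let~$K$ be any Hermitian matrix on a countable set with finitely many non-zero entries in each row, and~$\G$ a Hilbert space of solutions on which every point evaluation is continuous and non-zero. Then there is a critical measure whose dynamical wave equation, modulo locally finite sums of null modes, is the pair of equations~$Ku=Kw=0$ with the current~$j^K(u,u') - j^K(w,w')$. All pairs in~$\G \oplus \G$ are physical wave functions.
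\end{Corollary}
\begin{proof}
Take the sites~$(a,1)$ and~$(a,2)$. Join~$(a,1)$ to~$(b,2)$ if~$K_{ab} \neq 0$, and use the matrix~$\big(\begin{smallmatrix} 0 & K \\ K & 0 \end{smallmatrix}\big)$. Its solutions are~$\varphi(.,1) = (u+w)/\sqrt{2}$ and~$\varphi(.,2) = (u-w)/\sqrt{2}$ with~$Ku=Kw=0$. The current between the sites over~$a$ and those over~$b$ is as stated. On~$\G \oplus \G$ the evaluations are given by the vectors~$(e_a, \pm e_a)/\sqrt{2}$, and vectors with opposite signs are orthogonal. Thus Theorem~\ref{thmmain} applies.
\end{proof}

The rest of this section is the proof of Theorem~\ref{thmmain}.

\subsection{Differentiability of the Lagrangian}
Matrix norms are Hilbert-Schmidt norms. We call~$G$ {\em monomial} if each row and each column has at most one non-zero entry, and if~$JGJ = \pm G$.

\begin{Lemma} \label{lemmamon}
At a monomial matrix~$G$, the function~$\Lambda$ is differentiable, and
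\beq \label{qmon}
q(G)_{jk} = 2\, \big( |G_{jk}|^2 - \gamma\, \|G\|^2 \big)\, G_{jk} \:.
\eeq
\end{Lemma}
\begin{proof}
Let~$JGJ = \eps G$. Then~$A := JGJG^\dagger = \eps\, GG^\dagger$ is diagonal. Let~$A'$ be the corresponding matrix for~$G + \delta G$, and set~$d = \|\delta G\|$. By Gershgorin's theorem, each eigenvalue~$\lambda$ of~$A'$ lies within~$\O(d)$ of a diagonal entry of~$A$.

If this entry is zero, then even~$\lambda = \O(d^2)$. To see this, write~$A'$ in blocks, where the index~$2$ refers to the vanishing rows of~$G$. Then~$A'_{22} = \O(d^2)$, the off-diagonal blocks are~$\O(d)$, and~$A'_{11} - \lambda$ has a bounded inverse. Thus~$\lambda$ is an eigenvalue of~$A'_{22} - A'_{21} (A'_{11} - \lambda)^{-1} A'_{12} = \O(d^2)$.

In both cases, $|\lambda| = \eps \re \lambda + \O(d^2)$ and~$|\lambda|^2 = \re (\lambda^2) + \O(d^2)$. Since the traces of~$A'$ and~$A'^2$ are real,
\[ \Lambda(G + \delta G) = \tr (A'^2) - \gamma\, (\tr A')^2 + \O(d^2) \:. \]
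Differentiating this polynomial gives~$q = 2 (A - \gamma \tr A)\, JGJ = 2 (GG^\dagger - \gamma \|G\|^2)\, G$.
\end{proof}

\begin{Lemma} \label{lemmaneutral}
Let~$\chi, V \in \C^{2n}$ with~$V^\dagger J V=0$. Then for every matrix~$E$,
\[ \Lambda(\chi V^\dagger + E) \leq C\, \big( |\chi|^2\, |V|^2\, \|E\|^2 + \|E\|^4 \big) \:. \]
In particular, $\Lambda$ is differentiable at~$\chi V^\dagger$, and~$q(\chi V^\dagger)=0$.
\end{Lemma}
\begin{proof}
We have~$0 \leq \Lambda(G) \leq \|GJG^\dagger\|^2$. For~$G = \chi V^\dagger + E$, the term in~$GJG^\dagger$ which does not involve~$E$ vanishes.
\end{proof}

\subsection{The Spacetime Points}
We set
\[ \alpha := 4 - 2 \gamma (n+1) \geq 2 \:, \qquad \beta := 2 \gamma n \in (0,1] \:, \qquad \rr := \frac{\alpha}{n} \:, \]
as well as~$\mu_+ := 1$ and~$\mu_- := \alpha/\beta \geq 2$. For each edge we choose an orientation and an integer
\beq \label{mchoice}
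m_{ab} = m_{ba} \geq 2 + 8\, |K_{ab}|\, \|e_a\|\, \|e_b\| \:.
\eeq
For each site, a large integer~$N_a$ will be chosen in Lemma~\ref{lemmaamp}.

Every site~$a$ consists of two {\em clusters}~$c=(a,\eps)$ with~$\eps=\pm$. We introduce two kinds of variables~$\sigma_v \in \Z_7$, each attached to components of~$\C^{2n}$ at one or two clusters.
\begin{itemize}[leftmargin=2em]
\item For every cluster~$(a,\eps)$ and every~$k$, there are~$N_a$ {\em internal variables}. They are attached to the component~$(+,k)$ of this cluster.
\item For every oriented edge~$ab$, every~$k$ and all signs with~$ss' = \eps \eps'$, there are~$m_{ab}$ {\em link variables}. They are attached to the component~$(s,k)$ of~$(a,\eps)$ and to the component~$(s',k)$ of~$(b,\eps')$.
\end{itemize}
Let~$X_c$ be the finite group of all values of the variables attached to~$c$. The symbol~$\E$ denotes the uniform average.

We set~$\H = \G \oplus \H'$, where~$\H'$ has the following orthonormal basis. There is one vector~$u_v$ for each internal variable, and there are three vectors~$u_{v,\omega}$, $\omega \in \{1,2,4\}$, for each link variable. For each site there are vectors~$e_{a,k}$ with~$2 \leq k \leq n$ and~$e'_{a,k}$ with~$1 \leq k \leq n$. In addition, we put~$e_{a,1} := e_a/\|e_a\| \in \G$.

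The construction depends on a phase~$\theta_v$ for each link variable and on {\em amplitudes}
\beq \label{box}
p_a \in \big[ \tfrac{3}{4}, \tfrac{5}{4} \big] \:, \qquad g_a^s,\; \mu_{ab}^{ss'} \in \big[ \tfrac{1}{2}\, \mu_s,\, 2 \mu_s \big] \:,
\eeq
where~$(a,b)$ runs over all ordered pairs of adjacent sites. Let~$\zeta = e^{2\pi i/7}$ and
\[ V_{a,k} := \nu_a\, (\xi_{+,k} + \xi_{-,k}) \:, \qquad V'_{a,k} := \frac{g_a^+\, \xi_{+,k} - g_a^-\, \xi_{-,k}}{\sqrt{g_a^+ + g_a^-}} \:, \qquad \nu_a^2 := \frac{g_a^+ g_a^-}{g_a^+ + g_a^-} \:. \]
The vectors~$V_{a,k}$ are neutral, and
\beq \label{Bdef}
B_a := \sum_k \big( V_{a,k} V_{a,k}^\dagger + V'_{a,k} V_{a,k}'^{\,\dagger} \big) = \diag \big( g_a^+ 1_n,\, g_a^- 1_n \big) \:.
\eeq
For~$c=(a,\eps)$ and~$\sigma \in X_c$ we define~$\hat{\Psi}_{c,\sigma} : \H \rightarrow \C^{2n}$ by
\begin{align*}
e_{a,k} &\mapsto V_{a,k} \:, & u_v &\mapsto \sqrt{p_a}\; \zeta^{\sigma_v}\, \xi_{+,k} \:, \\
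e'_{a,k} &\mapsto V'_{a,k} \:, & u_{v,\omega} &\mapsto \sqrt{\mu_{ab}^{ss'}}\; \eta_{v,a}\; \zeta^{\omega \sigma_v}\, \xi_{s,k} \:,
\end{align*}
and by zero on the orthogonal complement of these vectors. Here~$v$ runs over the variables attached to~$c$. A link variable is understood to be attached to~$(s,k)$ at~$a$ and to~$(s',k)$ at~$b$. The factor~$\eta_{v,a}$ is~$e^{i\theta_v}$ if the edge starts at~$a$, and it is one otherwise. We say that the listed basis vectors of~$\H'$ {\em belong} to~$c$. Each of them belongs to at most two clusters.

Next we compute~$\hat{G} := \hat{\Psi}_{c,\sigma} \hat{\Psi}_{c',\sigma'}^\dagger$. For variables attached to both clusters we write~$\tau_v = \sigma_v - \sigma'_v$. Moreover,
\[ h(\tau) := \zeta^\tau + \zeta^{2\tau} + \zeta^{4\tau} \:. \]
\begin{itemize}[leftmargin=2.3em]
\item[(a)] If~$c=c'$, then~$\hat{G}$ is diagonal with the entries
\[ G_{s,k} = g_a^s + \delta_{s,+}\; p_a \sum_{v \text{ internal}} \zeta^{\tau_v} + \sum_{v \text{ link}} \mu_{ab}^{ss'}\, h(\tau_v) \:, \]
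where the sums extend over the variables attached to the component~$(s,k)$.
\item[(b)] If~$c \neq c'$ are the two clusters of the site~$a$, then~$\hat{G}=B_a$.
\item[(c)] Let~$c=(a,\eps)$ and~$c'=(b,\eps')$ for an oriented edge~$ab$. Since~$\la e_a | e_b \ra = 0$, the only entries of~$\hat{G}$ are in row~$(s,k)$ and column~$(s',k)$ with~$ss'=\eps\eps'$. They are
\[ \sqrt{w^{ss'}}\: \sum_v e^{i\theta_v}\, h(\tau_v) \qquad \text{with} \qquad w^{ss'} := \mu_{ab}^{ss'}\, \mu_{ba}^{s's} \:, \]
where~$v$ runs over the corresponding~$m_{ab}$ variables.
\item[(d)] If~$a \neq b$ are not adjacent, then~$\hat{G} = \la e_{a,1} | e_{b,1} \ra\, V_{a,1} V_{b,1}^\dagger$.
\end{itemize}
In cases~(a)--(c) the matrix is monomial, and in case~(d) Lemma~\ref{lemmaneutral} applies. Thus~$\Lambda$ is differentiable in all cases, and~$q(\hat{G})=0$ in case~(d).

Given~$b \sim a$, signs~$s,s'$ and an index~$k$, each of the two clusters of~$a$ carries exactly~$m_{ab}$ link variables of this type, because~$ss'=\eps\eps'$ determines~$\eps'$. Hence the kernel~(a) has the same form for both clusters. In particular,
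\[ T_a := \tr \big( \hat{\Psi}_{c,\sigma}^\dagger J \hat{\Psi}_{c,\sigma} \big) = n\, N_a\, p_a + \O(1) \]
depends only on~$a$. Here and below, $\O(1)$ is bounded on the set~\eqref{box} by a constant which depends only on~$n$, $\kappa$ and the numbers~$(m_{ab})_{b \sim a}$, but not on~$N_a$. We will take~$N_a$ so large that~$|T_a - nN_ap_a| \leq nN_ap_a/10$.

The spacetime points and their weights are
\[ \Psi_x := T_a^{-1/2}\, \hat{\Psi}_{c,\sigma} \:, \qquad x := \Psi_x^\dagger J \Psi_x \:, \qquad \rho(\{x\}) := \frac{T_a^2}{|X_c|} \:. \]
These operators have trace one, and they are regular by~\eqref{Bdef}. Within a cluster they are distinct, because~$\la e'_{a,k} | x u_v \ra$ or~$\la e'_{a,k} | x u_{v,1} \ra$ is a fixed non-zero multiple of~$\zeta^{\sigma_v}$. Points of different clusters have distance at least~$1/(2n)$. Indeed, let~$f = N_a^{-1/2} \sum_v \zeta^{-\sigma_v} u_v$, summed over the internal variables of~$c$ with~$k=1$. Then~$\la f | xf \ra = N_ap_a/T_a \geq 1/(2n)$, whereas~$yf=0$ for all points~$y$ of other clusters. Hence~$\rho$ is locally finite, and its support is the discrete set of these points. We let~$M_a$ be the union of the two clusters of~$a$.

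\subsection{Reduction to Scalar Equations}
For a wave function~$\psi$ we write~$\hat{\psi} = \sqrt{T_a}\, \psi$ on~$M_a$. By homogeneity, $(Q-\rr) \psi = T_a^{-3/2} J\, W \hat{\psi}$, where
\[ (W \hat{\psi})(c,\sigma) := \sum_{c'} \E_{\sigma'} \big[ q(\hat{G})\, \hat{\psi}(c',\sigma') \big] - \rr\, T_a\, J \hat{\psi}(c,\sigma) \]
is a finite sum. Moreover, for every cluster~$c$,
\beq \label{form}
\int_c \Sl \psi' | (Q-\rr) \psi \Sr\: d\rho = -\E_\sigma \big[ \hat{\psi}'(c,\sigma)^\dagger\, (W\hat{\psi})(c,\sigma) \big] \:.
\eeq

Let~$\chi$ be a character in finitely many variables. Its {\em sector} consists of the wave functions which are~$\chi$ times a constant vector on each cluster carrying all variables of~$\chi$, and which vanish on all other clusters. Since~$\hat{G}$ depends only on the differences of shared variables, $W$ preserves every sector. Every wave function is a locally finite sum of its components in the sectors. The sector of a non-trivial character is supported on at most two clusters.

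The differences of distinct elements of~$\{1,2,4\}$ give each non-zero element of~$\Z_7$ exactly once, and no two elements add up to zero. Hence~$|h|^2 = 2 + 7\delta_{\tau,0}$ and~$|h|^2 h = 2h + 21\, \delta_{\tau,0}$, and therefore
\beq \label{hmom}
\E\, h = \E\, h^2 = 0 \:, \quad\; \E\, |h|^2 = \E\, |h|^2 h = 3 \:, \quad\; \E\, |h|^2 h\, \zeta^{-\omega\tau} = 5 \quad (\omega=1,2,4) \:.
\eeq
Consider an entry of~$q(\hat{G})$ in case~(c), and write~$m=m_{ab}$. Different entries of~$\hat{G}$ depend on independent variables. Thus~\eqref{qmon} and~\eqref{hmom} show that the mean of this entry is
\beq \label{mean}
6\, (1-\gamma)\, (w^{ss'})^{3/2} \sum_v e^{i\theta_v} \:.
\eeq
Its Fourier coefficient at~$\zeta^{\omega\tau_v}$, with~$v$ one of the variables in this sum, is~$e^{i\theta_v} \sqrt{w^{ss'}}\, Z_{ab}^{ss'}$, where
\[ Z_{ab}^{ss'} := 2 (1-\gamma)(6m-1)\, w^{ss'} - 6 \gamma m\, \big( (n-1)\, w^{ss'} + n\, w^{-s,-s'} \big) \:. \]
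Here~$6m-1 = 5 + 6(m-1)$ collects the self-interaction of~$v$ and the terms~$2\, \E |h|^2$ coming from the other variables of the same entry. We use the same formula for the reversed edge, so that~$Z_{ba}^{s's} = Z_{ab}^{ss'}$. The essential point is that {\em $Z$ does not depend on the phases, whereas the mean does}.

Let~$q_{s,k}(\chi)$ be the Fourier coefficient at~$\chi$ of the diagonal entry~$(s,k)$ of~$q(\hat{G})$ in case~(a). We impose the equations
\begin{align}
q_{+,k}(\zeta^{\tau_v}) &= \rr\, T_a && \text{($v$ internal)} \:, \label{E1} \\
q_{s,k}(\zeta^{\omega\tau_v}) + \mu_{ba}^{s's}\, Z_{ab}^{ss'} &= s\, \rr\, T_a && \text{($v$ link)} \:, \label{E2} \\
q_{s,k}(1) + q(B_a)_{(s,k),(s,k)} &= s\, \rr\, T_a \:, \label{E3}
\end{align}
where~$v$ is attached to the component in question.

Equation~\eqref{E1} states that~$W \hat{\psi}^{u_v}=0$. Equation~\eqref{E2}, taken at both ends of the edge, states that~$W \hat{\psi}^{u_{v,\omega}}=0$. Indeed, these wave functions lie in the sectors of~$\zeta^{\sigma_v}$ and~$\zeta^{\omega\sigma_v}$, and at each cluster they have a single component. Since~$q(\hat{G})$ vanishes wherever~$\hat{G}$ does, only this component of the equation is non-trivial. Dividing it by the value of the wave function gives~\eqref{E1} and~\eqref{E2}.

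\subsection{Choice of the Amplitudes and Phases}
\begin{Lemma} \label{lemmaamp}
For sufficiently large~$N_a$, there are amplitudes in the set~\eqref{box} which solve~\eqref{E1}--\eqref{E3} for all values of the phases. Moreover, all matrices~$q(B_a)$ are invertible.
\end{Lemma}
\begin{proof}
The equations are real and do not involve the phases. They do not depend on~$\eps$, on~$k$, or on the choice of~$v$ among the variables of the same type. They do not depend on~$\omega$ either, because~$h(2\tau)=h(\tau)$. Hence there is exactly one equation for each amplitude, namely~\eqref{E1} for~$p_a$, \eqref{E2} for~$\mu_{ab}^{ss'}$ and~\eqref{E3} for~$g_a^s$.

We omit the index~$a$ and write~$G_{+,k} = p\, S_k + \O(1)$, where~$S_k = \sum_v \zeta^{\tau_v}$. The remainder and~$G_{-,k} = \O(1)$ do not depend on the internal variables. The sums~$S_k$ are independent, and
\[ \E\, S_k = \E\, S_k^2 = \E\, |S_k|^2 S_k = 0 \:, \qquad \E\, |S_k|^2 = N \:, \qquad \E\, |S_k|^2 S_k\, \zeta^{-\tau_v} = 2N-1 \:. \]
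We insert this in~\eqref{qmon} and average over the internal variables first. Since~$\alpha = 2\,(2(1-\gamma) - \gamma(n-1))$, we obtain~$q_{+,k}(\zeta^{\tau_v}) = \alpha N p^3 + \O(1)$. For the characters~$\chi$ in~\eqref{E2} and~\eqref{E3} we get
\[ q_{+,k}(\chi) = \alpha N p^2 \mu + \O(1) \:, \qquad q_{-,k}(\chi) = -\beta N p^2 \mu + \O(1) \:, \]
where~$\mu$ is the amplitude belonging to the equation. The other terms on the left are~$\O(1)$, and~$\rr\, T = \alpha N p + \O(1)$. The equations are therefore equivalent to
\beq \label{fixed}
p = (1+\mathscr{R})^{1/2} \qquad \text{and} \qquad \mu = \frac{\mu_s}{p}\, (1+\mathscr{R}) \:.
\eeq
Each equation has its own remainder~$\mathscr{R} = \O(1)/N_a$, which is a continuous function of finitely many amplitudes.

We choose every~$N_a$ so large that~$|\mathscr{R}| \leq 1/10$ for all equations at~$a$. Then the right sides of~\eqref{fixed} map the product of the intervals~\eqref{box} into itself, continuously in the product topology. The Schauder-Tychonoff theorem gives a fixed point.

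By~\eqref{fixed}, $g^-/g^+ \geq \frac{9}{11}\, \alpha/\beta > 1$. The diagonal entries of~$q(B_a)$ are
\[ 2 g^s \Big( (g^s)^2 - \frac{\beta}{2}\, \big( (g^+)^2 + (g^-)^2 \big) \Big) \:. \]
For~$s=-$ this is positive, because~$\beta \leq 1$. For~$s=+$ it is negative, because~$\frac{\beta}{2} (g^-/g^+)^2 \geq \frac{81}{242}\, \alpha^2/\beta > 1$.
\end{proof}

From now on the amplitudes are fixed. We set
\[ r_a^\pm := \frac{\|e_a\|\: g_a^\mp}{\nu_a\, (g_a^+ + g_a^-)} \]
and choose the phases such that the mean~\eqref{mean} equals
\beq \label{phases}
-K_{ab}\, r_a^\eps\, r_b^{\eps'} \quad \text{if~$(s,s',k) = (\eps,\eps',1)$} \qquad \text{and} \qquad 0 \quad \text{otherwise} \:.
\eeq
This is possible for the following reason. The sums of~$m \geq 2$ complex numbers of modulus one fill the closed disc of radius~$m$. The prefactor in~\eqref{mean} is at least~$3/8$. Finally, $\nu_a^{-2} \leq 3$ gives~$r_a^\pm \leq \sqrt{3}\, \|e_a\|$, so that~\eqref{mchoice} suffices.

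\subsection{Solutions and Conserved Currents}
We define
\[ (R\psi)(a) := \sum_{\eps=\pm} r_a^\eps\; \xi_{\eps,1}^\dagger\; \E_\sigma\, \hat{\psi}\big( (a,\eps), \sigma \big) \:, \qquad \widehat{\iota\varphi}\,\big|_{M_a} := \frac{\varphi(a)}{\|e_a\|}\: V_{a,1} \:. \]
Then~$R\iota=1$. Moreover, $R$ vanishes on the non-trivial sectors and on the physical wave functions of~$e'_{a,k}$ and of~$e_{a,k}$ with~$k \geq 2$. In the trivial sector, \eqref{E3} and~\eqref{phases} yield the key identity
\beq \label{key}
(W\hat{\psi})(a,\eps) = q(B_a)\, \big( \hat{\psi}(a,-\eps) - \hat{\psi}(a,\eps) \big) - r_a^\eps\, (KR\psi)(a)\; \xi_{\eps,1} \:.
\eeq

\begin{proof}[Proof of Theorem~\ref{thmmain}~{\rm(i)--(v)}]
(i) In case~(d), all eigenvalues vanish and~$q=0$. In case~(c), the eigenvalues are, up to a common sign, the squared moduli of the~$2n$ entries. These entries are independent. Their moduli are not constant, because~$H = \sum_v e^{i\theta_v} h(\tau_v)$ satisfies~$\E |H|^4 = 18m^2-3m > (\E |H|^2)^2$. Hence for some~$\tau$ the moduli are not all equal.

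(ii) For~$\psi=\iota\varphi$, the first term in~\eqref{key} vanishes. Now use~\eqref{form}.

(iii) Each sector component of a solution is a solution. The non-trivial ones are null modes. For the trivial one, we add the equations~\eqref{key} for~$\eps=\pm$. As~$\xi_{+,1}$ and~$\xi_{-,1}$ are linearly independent, $KR\psi=0$. Since~$q(B_a)$ is invertible, it follows that~$\hat{\psi}(a,+)=\hat{\psi}(a,-)$. After subtracting~$\iota R\psi$, the restriction of this component to any single site is a null mode, again by~\eqref{key}.

(iv) Different sectors are orthogonal in~$j_{M_a,M_b}$. By~\eqref{form} and~\eqref{phases}, the trivial sector contributes~$j^K_{ab}(R\psi,R\psi')$. A non-trivial sector can contribute only if it is supported on two clusters~$c \subset M_a$ and~$c' \subset M_b$. In this sector~$W$ is a Hermitian block matrix. The equations at~$c$ give
\[ \hat{\psi}_c^\dagger\, W_{cc'}\, \hat{\psi}'_{c'} = -\hat{\psi}_c^\dagger\, W_{cc}\, \hat{\psi}'_c = \hat{\psi}_{c'}^\dagger\, W_{c'c}\, \hat{\psi}'_c \:, \]
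so that the contribution vanishes.

(v) For~$\varphi \in \G$ we have~$\psi^\varphi=\iota\varphi$ by construction, and this is a solution by~(ii). The basis vectors of~$\H'$ give solutions by~\eqref{E1}, \eqref{E2} and~\eqref{key}. Since the integral in~\eqref{dwe} is a finite sum, the claim extends to all of~$\H$ by continuity.
\end{proof}

\subsection{Verification of the Euler-Lagrange Equations}
The next lemma completes the proof of Theorem~\ref{thmmain}. It needs no decay of the correlations~$\la e_a | e_b \ra$.

\begin{Lemma}
The measure~$\rho$ is critical, with~$\s=\rr/2$.
\end{Lemma}
\begin{proof}
By homogeneity,
\beq \label{ellsum}
\int_M \L(\Phi^\dagger J \Phi, y)\: d\rho(y) = \sum_c \E_\sigma\, \Lambda\big( \Phi\, \hat{\Psi}_{c,\sigma}^\dagger \big) \:.
\eeq
For a cluster~$c$ of the site~$b$ we write
\[ \Phi\, \hat{\Psi}_{c,\sigma}^\dagger = (\Phi e_{b,1})\, V_{b,1}^\dagger + E \:, \qquad E := \sum_u (\Phi u)\, (\hat{\Psi}_{c,\sigma} u)^\dagger \:, \]
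where~$u$ runs over the basis vectors of~$\H'$ which belong to~$c$. Let~$S_c := \sum_u |\Phi u|^2$. The matrix~$E$ is the sum of a constant part, involving~$2n-1$ basis vectors, and of independent terms of mean zero, each involving at most three. The amplitudes are uniformly bounded. Expanding the second and fourth moments thus gives~$\E \|E\|^2 \leq C S_c$ and~$\E \|E\|^4 \leq C S_c^2$, where~$C$ depends only on~$n$ and~$\kappa$. By Lemma~\ref{lemmaneutral},
\beq \label{far}
\E_\sigma\, \Lambda\big( \Phi\, \hat{\Psi}_{c,\sigma}^\dagger \big) \leq C\, \big( \|\Phi\|^2 S_c + S_c^2 \big) \:.
\eeq
Since~$\sum_c S_c \leq 2 \|\Phi\|^2$, the sum~\eqref{ellsum} is at most~$C \|\Phi\|^4$.

Now let~$\Phi = \Psi_x + \delta\Phi$ with~$x \in M_a$. If~$b$ is neither equal nor adjacent to~$a$, then~$\Psi_x$ vanishes on the basis vectors belonging to the clusters of~$b$. By~\eqref{far}, all these clusters together contribute~$\O(\|\delta\Phi\|^2)$. The remaining finitely many terms are differentiable by Lemma~\ref{lemmamon}. Hence~$\ell$ is Fr\'echet differentiable at~$\Psi_x$, with the derivative
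\[ 2 \re \tr \bigg( \delta\Phi^\dagger \Big( \int_M q\big(G(x,y)\big)\, \Psi_y\: d\rho(y) - \rr\, J \Psi_x \Big) \bigg) \:. \]
This vanishes by~(v). Choosing~$\delta\Phi=\Psi_x$ and using~\eqref{hom}, we find~$4 \int \L(x,y)\, d\rho(y) = 2\rr$. Thus~$\ell(\Psi_x)=0$ for~$\s=\rr/2$.
\end{proof}

\begin{Remark} \label{remnonmin} {\em
If~$u \in \G$ is a unit vector and~$\Phi = \xi_{+,1} \la u|.\ra$, then all the~$S_c$ vanish, and~$\ell(\Phi)=-\s<0$. Hence~$\rho$ violates the inequality~$\ell \geq 0$ satisfied by minimizers.}
\end{Remark}

\section{The Dirac Equation as a Dynamical Wave Equation} \label{secdirac}
\subsection{Local Unitary Dynamics} \label{secwalk}
Let~$I_\tau$, $\tau \in \Z$, be countable sets. Let~$U_\tau : \ell^2(I_\tau) \rightarrow \ell^2(I_{\tau+1})$ be unitary matrices with finitely many non-zero entries in each row and column. An {\em orbit} is a sequence with~$u_{\tau+1}=U_\tau u_\tau$. The square summable orbits form a Hilbert space. We let~$\H_0$ be a closed subspace on which no point evaluation vanishes identically.

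On the disjoint union~$\A$ of the {\em layers}~$I_\tau$ we consider the Hermitian matrix
\beq \label{Kwalk}
(K\varphi)_\tau := \frac{i}{4}\, \big( U_\tau^{-1} \varphi_{\tau+1} - U_{\tau-1}\, \varphi_{\tau-1} \big) \:.
\eeq
We choose any locally finite graph which contains the non-zero entries of~$K$ and joins only layers of opposite parity. The equation~$K\varphi=0$ says that the even and the odd layers each follow an orbit. Thus its solutions are
\beq \label{uw}
\varphi_\tau = u_\tau + (-1)^\tau\, w_\tau \qquad \text{with unique orbits~$u$ and~$w$} \:.
\eeq
We take~$\G = \H_0 \oplus \H_0$. If~$f_a \in \H_0$ represents the evaluation at~$a \in I_\tau$, then~$e_a = (f_a, (-1)^\tau f_a)$. These vectors are non-zero, and they are orthogonal for layers of opposite parity. Hence Theorem~\ref{thmmain} applies.

Let~$\Omega_\tau$ be the union of the sets~$M_a$ over the layers up to~$\tau$. We understand the integrals in~\eqref{cip} as the limit of the integrals over finite unions of the~$M_a$ which exhaust~$M$. Let~$\psi, \psi'$ be solutions for which~$\varphi=R\psi$ and~$\varphi'=R\psi'$ are square summable on each layer. By Theorem~\ref{thmmain}~(iv) and the boundedness of~$U_\tau$, the limit exists for every exhaustion, and
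\beq \label{cipwalk}
\la \psi | \psi' \ra^{\Omega_\tau}_\rho = \frac{1}{2}\, \Big( \la \varphi_\tau | U_\tau^{-1} \varphi'_{\tau+1} \ra + \la \varphi_{\tau+1} | U_\tau \varphi'_\tau \ra \Big) = \la u|u' \ra - \la w|w' \ra \:.
\eeq

Finally, let~$f$ be finitely supported. Then~$K\varphi=f$ has a unique solution which vanishes in the far past. It is given by the recursion
\beq \label{ret}
\varphi_{\tau+1} = U_\tau\, \big( U_{\tau-1}\, \varphi_{\tau-1} - 4i f_\tau \big) \:.
\eeq
By Theorem~\ref{thmmain}~(ii), the wave function~$\iota\varphi$ solves~$(Q-\rr)\psi=R^*f$. This defines the {\em retarded Green's operator}. The advanced one is obtained by reversing time.

\begin{Remark} {\em
If the degrees of the graph are bounded, the numbers~$m_{ab}$ and~$N_a$ can be chosen constant. Each site is then replaced by a bounded number of spacetime points. If in addition~$\inf \|e_a\|>0$, the integrals~\eqref{cip} converge absolutely for the wave functions~$\iota\varphi$ in~\eqref{cipwalk}. Examples of bounded degree are the quantum walks which approximate the Dirac equation~\cite{AF}. We now show that no approximation is needed if the degrees may be unbounded.}
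\end{Remark}

\subsection{Globally Hyperbolic Spacetimes}
Let~$(\mathscr{M},g)$ be a globally hyperbolic spin manifold. We consider the Dirac equation~$(\mathscr{D} + \mathscr{B} - m)\, u=0$, where~$\mathscr{B}$ is a smooth potential which is symmetric with respect to the spin inner product. We use the following standard facts (see~\cite{baer, intro}). The solutions form a Hilbert space~$\H_m$ with the scalar product given by the conserved current. The restriction to a smooth spacelike Cauchy surface~$\Sigma$ is a unitary mapping onto the space~$L^2(\Sigma)$ of spinor fields. A solution is supported in the union of the causal future and past of the support of its Cauchy data.

Let~$\Sigma_t$, $t \in \Z$, be the level sets of a smooth time function whose level sets are spacelike Cauchy surfaces~\cite{BS}. We partition each~$\Sigma_t$ into a locally finite family of relatively compact Borel sets with non-empty interior, called {\em cells}. The time steps and the cells may be arbitrarily small. Two cells are {\em causally related} if they lie on different surfaces and their closures contain causally related points.

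\begin{Def}
A closed subspace~$\H_0 \subset \H_m$ is a {\bf sea} if its restriction to every cell is infinite-dimensional.
\end{Def} \noindent
This holds whenever the projection onto~$\H_0$ is, on each~$\Sigma_t$, a pseudodifferential operator of order zero with nowhere vanishing principal symbol, because its localization to a cell is then not compact. The basic example is the space of negative-energy solutions in Minkowski space.

\begin{Thm} \label{thmdirac}
For every sea~$\H_0$, there is a critical causal fermion system whose spacetime is a disjoint union of sets~$M_Z$ labeled by the cells. There is an injective linear mapping~$(u,w) \mapsto \psi^{u,w}$ from~$\H_m \oplus \H_m$ to the solutions of the dynamical wave equation, with the following properties.
\begin{itemize}[leftmargin=2.3em]
\item[\rm(i)] {\bf (locality)} The restrictions~$\psi^{u,w}|_{M_Z}$ and~$(u,w)|_Z$ determine each other.
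\item[\rm(ii)] {\bf (completeness)} Every solution~$\psi$ for which~$R\psi$ is square summable on each layer is some~$\psi^{u,w}$ plus a locally finite sum of null modes.
\item[\rm(iii)] {\bf (scalar product)} If~$\Omega$ is the union of the~$M_Z$ over the surfaces up to~$\Sigma_t$, then
\[ \la \psi^{u,w} | \psi^{u',w'} \ra^\Omega_\rho = \la u|u' \ra - \la w|w' \ra \:, \]
and adding null modes does not change this value.
\item[\rm(iv)] {\bf (Dirac sea)} $\H$ contains~$\H_0 \oplus \H_0$, with the physical wave functions~$\psi^{u,w}$. Thus the commutator inner product represents the scalar product on~$\H^{\rm f} = \H_0 \oplus \{0\}$.
\item[\rm(v)] {\bf (causality)} For~$Z \neq Z'$, the sets~$M_Z$ and~$M_{Z'}$ contain timelike separated points if the cells are causally related. Otherwise, all pairs are spacelike separated and~$Q(x,y)=0$.
\item[\rm(vi)] {\bf (propagation)} If a source is supported over~$Z$, its retarded (advanced) solution vanishes over every cell which does not meet the causal future (past) of~$\overline{Z}$.
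\end{itemize}
\end{Thm} \noindent
By~(iii) and~(iv), the wave functions~$\psi^{u,0}$ form a Hilbert space which extends~$\H^{\rm f}$ and is unitarily equivalent to the full solution space of the Dirac equation.

\begin{proof}
Let~$D_t : L^2(\Sigma_t) \rightarrow L^2(\Sigma_{t+1})$ be the unitary Dirac evolution. Our aim is to find orthonormal bases of the spaces~$L^2(Z)$ in which every~$D_t$ has finite rows and columns.

The causal future and past of~$\overline{Z} \subset \Sigma_t$ meet~$\Sigma_{t \pm 1}$ in compact sets. Hence~$D_t$ and~$D_{t-1}^{-1}$ map~$L^2(Z)$ into the sum of finitely many spaces~$L^2(Z')$, with~$Z'$ causally related to~$Z$. We start from a countable dense subset of each~$L^2(Z)$. We apply to these vectors all finite compositions of the operators~$D_t^{\pm 1}$ and of the restrictions to cells. The resulting vectors in~$L^2(Z)$ span a dense subspace~$\mathscr{V}_Z$ of countable dimension, and the operators~$D_t^{\pm 1}$ map each~$\mathscr{V}_Z$ into a finite sum of such subspaces. The Gram-Schmidt procedure gives an orthonormal basis~$(f_{Z,j})_{j \geq 1}$ of~$L^2(Z)$ whose algebraic span is~$\mathscr{V}_Z$. In these bases, $D_t$ and its adjoint have finite columns, as desired.

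Since~$\H_0$ is a sea, infinitely many of the~$f_{Z,j}$ are not orthogonal to~$\H_0$. We group the basis vectors into finite blocks, each containing such a vector. In the span of a block, the vectors orthogonal to~$\H_0$ form a proper subspace. After a generic unitary change of basis in each block, no basis vector is orthogonal to~$\H_0$. The span~$\mathscr{V}_Z$ is unchanged.

We now apply Section~\ref{secwalk}. Both layers~$I_{2t}$ and~$I_{2t+1}$ are copies of the set of pairs~$(Z,j)$ with~$Z \subset \Sigma_t$. We take~$U_{2t}=1$ and let~$U_{2t+1}$ be the matrix of~$D_t$. The Hilbert space of square summable orbits is then~$\H_m$. As edges we take the non-zero entries of~\eqref{Kwalk}, and one more edge for every pair of causally related cells. This extra edge joins an even site over one cell to an odd site over the other. There are countably many such pairs and infinitely many sites over each cell, so we can arrange that no site lies on two extra edges. Thus the graph is locally finite, and two distinct cells are joined exactly when they are causally related.

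Let~$M_Z$ be the union of the~$M_a$ over~$Z$, and let~$\psi^{u,w} := \iota\varphi$ with~$\varphi$ as in~\eqref{uw}. On the two layers over~$Z$, the values of~$\varphi$ are the coefficients of~$(u \pm w)|_Z$ in an orthonormal basis. This proves~(i) and the injectivity. Statements~(ii), (iv) and~(v) follow from Theorem~\ref{thmmain}~(iii), (v) and~(i), and statement~(iii) is~\eqref{cipwalk}. Finally, by~\eqref{ret}, the retarded solution for a source in one layer is a multiple of the Dirac evolution of this source on every second later layer, and it vanishes on all other layers. Together with time reversal, this gives~(vi).
\end{proof}

\section{A Sum Rule for the Wave Operator} \label{secsum}
In our examples, the commutator inner product is indefinite. We conclude with an identity which holds for all critical measures and shows that this is not an accident. We write~$\la \psi | \psi' \ra_{\mathscr{K}} := \int_M \Sl \psi | \psi' \Sr\, d\rho$ for the Krein inner product, and we choose~$\Psi_x$ measurably with operator norm~$\|x\|^{1/2}$.

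\begin{Prp} \label{prpsum}
Let~$\rho$ be critical and~$(u_\nu)$ an orthonormal basis of~$\H$. Then
\beq \label{sumrule}
\sum_\nu \Sl \psi^{u_\nu}(x) \,|\, Q(x,y)\, \psi^{u_\nu}(y) \Sr = -2\, \L(x,y) \qquad \text{for all~$x,y \in M$} \:.
\eeq
This has the following consequences.
\begin{itemize}[leftmargin=2.3em]
\item[\rm(i)] Assume that~$\|\Psi_x\|\, \|Q(x,y)\|\, \|\Psi_y\|$ is integrable over~$\Omega \times (M \setminus \Omega)$. Then the commutator inner product on~$\H$ is given by a symmetric trace class operator of trace zero. Thus it either vanishes or is indefinite.
\item[\rm(ii)] If~$\Omega \subset M$ is compact and~$Q$ is bounded on~$\Omega \times \Omega$, then
\[ \sum_\nu \big\la \chi_\Omega \psi^{u_\nu} \,\big|\, (Q-\rr)\, \chi_\Omega \psi^{u_\nu} \big\ra_{\mathscr{K}} = 2 \int_\Omega d\rho(x) \int_{M \setminus \Omega} d\rho(y)\: \L(x,y) \:. \]
\end{itemize}
\end{Prp}
\begin{proof}
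Differentiating~\eqref{hom} at~$z=1$ in the real and imaginary directions gives~$\tr (G^\dagger q(G)) = 2 \Lambda(G)$. The left side of~\eqref{sumrule} equals~$-\tr (\Psi_x^\dagger\, q\, \Psi_y) = -\tr (G^\dagger q)$.

In~(i), the operator is obtained by integrating~$2i\, \Psi_x^\dagger\, q\, \Psi_y$ as in~\eqref{cip}. These integrals converge in the trace norm. Their traces cancel by~\eqref{sumrule} and the symmetry of~$\L$.

In~(ii), dominated convergence allows us to sum under the integrals. By~\eqref{sumrule} and~$\tr x=1$, the left side equals
\[ -2 \int_\Omega d\rho(x) \int_\Omega d\rho(y)\: \L(x,y) + \rr\, \rho(\Omega) \:. \]
It remains to use that~$\rr = 2\s = 2 \int_M \L(x,y)\, d\rho(y)$.
\end{proof}

Part~(i) is closely related to the observation in~\cite[Appendix~B.2]{FF} that the scalar product cannot be represented on all of~$\H$.

Part~(ii) bears on the argument in~\cite[Sections~1 and~3]{FF}, by which second variations with separated supports give the wave operator of a minimizer a sign. With the multiplier of the trace constraint included, this sign is~$\la \psi | (Q-\rr) \psi \ra_{\mathscr{K}} \leq 0$ for all~$\psi$. By~(ii), this inequality fails as soon as one compact region on which~$Q$ is bounded interacts with its complement. The realization of the Dirac dynamics in Theorem~\ref{thmdirac} does not use any such sign.

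\end{document}
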